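\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\evensidemargin\oddsidemargin

\newtheorem*{THE}{Theorem}
\newtheorem*{YAM}{Yamazato's criterion}
\newtheorem*{PROP}{Proposition}
\newtheorem{LEM}{Lemma}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof that stable hitting times are unimodal]
{A short proof that stable hitting times are unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Letemplier and Simon proved that the first time a strictly $\alpha$-stable
L\'evy process ($1<\alpha\le 2$) visits a given point has a unimodal law. We give
a short proof which covers all parameters at once and needs no multiplicative
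factorization. The point is that if $f$ is the hitting density, then
$y\mapsto f(e^y)$ is a constant multiple of a self-decomposable density, to which
Yamazato's theorem applies. Elementary proofs of the two known results involved,
a moment formula and the relevant case of Yamazato's theorem, are included.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

A law on the real line is called unimodal with mode $m$ when its distribution
function is convex to the left of $m$ and concave to the right of $m$. For a law
with a continuous density, the requirement is that the density should not
decrease before $m$ and should not increase after $m$. Two classical families
with this property are the self-decomposable laws, by a theorem of Yamazato
\cite{Ya}, and the laws of passage times of one-dimensional diffusions, by a
theorem of R\"osler \cite{R}. This note is about an analogue of the second result
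for processes with jumps.

Let $\{X_t,\ t\ge 0\}$ be a strictly $\alpha$-stable L\'evy process with $X_0=0$,
normalized by
$$\EE[e^{\ii\lambda X_t}]=e^{-t\Psi(\lambda)},\qquad
\Psi(\lambda)=|\lambda|^\alpha e^{\ii\pi\alpha(1/2-\rho)\sgn\lambda},
\qquad\lambda\in\RR.$$
The index $\alpha\in(1,2]$ and the positivity parameter
$\rho\in[1-1/\alpha,1/\alpha]$ are arbitrary, so that Brownian motion and the
processes with jumps of one sign are allowed. Put
$$\tau=\inf\{t>0,\ X_t=1\}.$$
The hitting time of any other non-zero point reduces to $\tau$ by scaling, after
changing $X$ into $-X$ if necessary. We give a new proof of the following result
of Letemplier and Simon \cite{LS1}.

\begin{THE}
For all $\alpha\in(1,2]$ and $\rho\in[1-1/\alpha,1/\alpha]$, the law of $\tau$ is
unimodal.
\end{THE}

The law of $\tau$ was described by Yano, Yano and Yor \cite{YYY} for symmetric
processes, and by Simon \cite{Si1} for spectrally positive ones, where
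unimodality was obtained for $\alpha\le 3/2$. Kuznetsov, Kyprianou, Pardo and
Watson \cite{KKPW} then computed its Mellin transform when there are jumps of
both signs. The proof in \cite{LS1}, the only earlier complete one that we know
of, uses Kanter's representation \cite{K} to split $\tau$ into powers of Gamma
variables and of Kanter variables. The Gamma factors are removed by
multiplicative strong unimodality \cite{CT}. The remaining factors require a
product lemma from \cite{Si2}, the monotonicity of Kanter's density, the
self-decomposability of the logarithm of Kanter's variable, and a theorem on the
position of the mode of certain self-decomposable laws.

We start from the same Mellin transform, but we do not split $\tau$. If $f$ is
the density of $\tau$, then $f(e^y)$ is proportional to the density of
$\log\tau$ under the measure $\tau^{-1}\,d\PP$. We show that this weighted law is
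self-decomposable, which comes down to one identity between hyperbolic
functions. Yamazato's theorem then gives the result. That theorem cannot be
applied to $\tau$ itself, which is not always self-decomposable: see the final
remark (c).

Several ingredients have been used before. Reading the L\'evy measure of a
logarithm from a quotient of Gamma functions is standard. It is done in
\cite{LS1} for the Kanter factors, together with an exponential change of
measure. Closest to our argument is Corollary 6 of \cite{LS2}, where logarithms
of other stable functionals are shown to be self-decomposable, hence unimodal,
while the unimodality of the functionals themselves is left open. The elementary
link between weighting and unimodality on the logarithmic scale is recorded in
Lemma 3.2 of \cite{HUW}. Our contribution is the Proposition below: the weight
$\tau^{-1}$ produces a self-decomposable logarithm for every admissible pair
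$(\alpha,\rho)$.

Section \ref{main} contains the whole proof, given the Mellin transform and
Yamazato's theorem. So that no difficulty is left inside a citation, we derive
the former in Section \ref{moments} and the case we need of the latter in Section
\ref{yamazato}. A reader who knows these two results can skip both sections.

\section{Proof of the Theorem}

\subsection{The main argument}\label{main}
Throughout, we write
$$\beta=1/\alpha\in[1/2,1)\qquad\text{and}\qquad a=\alpha\rho\in(0,1].$$
For $0<\re s<1+\beta$, the moments $M(s)=\EE[\tau^{-s}]$ are finite and given by
\begin{equation}\label{mellin}
M(s)=C\;\frac{\Gamma(1+\alpha s)}{\Gamma(1+s)}\;
\frac{\Gamma(1+s-\beta)}{\Gamma(1+a(s-\beta))}\;
\frac{\Gamma(1+\beta-s)}{\Gamma(1+a(\beta-s))}
\end{equation}
with a constant $C>0$. This is the formula of \cite{KKPW}; it is proved for all
admissible parameters in Section \ref{moments}. Since $M(1)<\infty$, we can
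define a real random variable $Y$ by
$$\PP[Y\in A]=\frac{\EE[\tau^{-1};\ \log\tau\in A]}{M(1)},
\qquad\text{so that}\qquad
\EE[e^{\ii\lambda Y}]=\frac{M(1-\ii\lambda)}{M(1)}.$$
As $\alpha>1$ and $a\le 1$, Stirling's formula shows that this characteristic
function decays exponentially. Thus $Y$ has a continuous density $g$, and by a
change of variable $\tau$ has the density
\begin{equation}\label{fg}
f(t)=M(1)\,g(\log t),\qquad t>0.
\end{equation}
The logarithm is increasing, so it suffices to prove that $Y$ is unimodal. We use
the following case of Yamazato's theorem (\cite{Ya}, or Theorem 53.1 in
\cite{S}), which is proved in Section \ref{yamazato}.

\begin{YAM}
Let $Y$ be a real random variable such that
\begin{equation}\label{LK}
\EE[e^{\ii\lambda Y}]=\exp\left[\ii\mu\lambda+
\int_\RR(e^{\ii\lambda y}-1-\ii\lambda y)\,\frac{k(y)}{|y|}\,dy\right],
\qquad\lambda\in\RR,
\end{equation}
where $\mu\in\RR$, the function $k\ge0$ is continuous on $\RR\setminus\{0\}$, and
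$|y|k(y)e^{c|y|}$ is bounded for some $c>0$. If $k(y)$ and $k(-y)$ are
non-increasing functions of $y>0$, then $Y$ is unimodal.
\end{YAM}

The monotonicity assumption says that $Y$ is self-decomposable. The Theorem is
now a consequence of the following statement.

\begin{PROP}
The weighted logarithm $Y$ of $\tau$ satisfies the assumptions of Yamazato's
criterion.
\end{PROP}

Its function $k$ will be expressed in terms of
$$h_b(y)=\frac1{e^y-1}-\frac1{e^{by}-1},\qquad b\ge1,\ y>0.$$

\begin{LEM}\label{hyp}
For all $b\ge1$ and $\theta\le1/2$, the function $y\mapsto e^{\theta y}h_b(y)$ is
non-negative and non-increasing on $(0,\infty)$.
\end{LEM}

\begin{proof}
It is enough to treat $\theta=1/2$ and $b>1$. Since
$2h_b(y)=\coth(y/2)-\coth(by/2)$, we have
$$e^{y/2}h_b(y)=\frac1{1-e^{-y}}\times\frac{\sinh((b-1)y/2)}{\sinh(by/2)}.$$
Both factors are positive and decreasing. For the second one, the logarithmic
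derivative is $y^{-1}[\phi((b-1)y/2)-\phi(by/2)]$ with $\phi(x)=x\coth x$, and
$\phi$ increases on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of the Proposition]
The classical integral for the trigamma function reads, after rescaling,
$$\frac{d^2}{dz^2}\log\Gamma(1+cz)=\int_0^\infty\frac{y\,e^{-zy}}{e^{y/c}-1}\,dy,
\qquad c>0,\ \re(1+cz)>0.$$
Applying it to the six Gamma functions in \eqref{mellin} gives, for
$0<\re s<1+\beta$,
\begin{equation}\label{second}
(\log M)''(s)=\int_0^\infty\Big[e^{-sy}h_\alpha(\beta y)
+\big(e^{-(s-\beta)y}+e^{(s-\beta)y}\big)h_{1/a}(y)\Big]\,y\,dy.
\end{equation}
At $s=1-\ii\lambda$ the right-hand side is
$\int_\RR e^{\ii\lambda y}|y|k(y)\,dy$, where for $y>0$
$$k(y)=e^{-y}h_\alpha(\beta y)+e^{-(1-\beta)y}h_{1/a}(y),
\qquad k(-y)=e^{(1-\beta)y}h_{1/a}(y).$$
Because $0<1-\beta\le1/2$, Lemma \ref{hyp} shows that these two continuous
functions are non-negative and non-increasing. Moreover $|y|k(y)e^{|y|/4}$ is
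bounded, since $h_b(y)\le1/(e^y-1)$. Integrating twice in $\lambda$ yields
\eqref{LK} with $\mu=-M'(1)/M(1)$. This proves the Proposition, and with it the
Theorem.
\end{proof}

\subsection{A short proof of \eqref{mellin}}\label{moments}
As in Section 2.4 of \cite{LS1}, we begin with the potential density. We then
integrate its Fourier representation directly. Since $\alpha>1$, the function
$1/(q+\Psi)$ is integrable for each $q>0$, and its Fourier inverse $u^q\ge0$ is
the bounded continuous density of $\int_0^\infty e^{-qt}\PP[X_t\in dx]\,dt$. In
this situation one has $\EE[e^{-q\tau}]=u^q(1)/u^q(0)$, see Theorem 43.3 in
\cite{S}. By scaling,
\begin{equation}\label{laplace}
\EE[e^{-q\tau}]=\frac{u(q^\beta)}{u(0)},\qquad
u(x)=u^1(x)=\frac1\pi\re\int_0^\infty
\frac{e^{-\ii\lambda x}}{1+\omega\lambda^\alpha}\,d\lambda,
\end{equation}
where $\omega=e^{\ii\pi\alpha(1/2-\rho)}$ has positive real part. Letting $q\to0$
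and $q\to\infty$ shows that $0<\tau<\infty$ a.s.

Let $0<s<\beta$ and $z=\beta-s$. Then
\begin{align*}
u(0)\Gamma(s)M(s)&=\int_0^\infty q^{s-1}u(q^\beta)\,dq
=\lim_{\eps\downarrow0}\ \alpha\int_0^\infty x^{\alpha s-1}e^{-\eps x}u(x)\,dx\\
&=\lim_{\eps\downarrow0}\ \frac{\alpha\Gamma(\alpha s)}{\pi}\re\int_0^\infty
\frac{(\eps+\ii\lambda)^{-\alpha s}}{1+\omega\lambda^\alpha}\,d\lambda\\
&=\frac{\Gamma(\alpha s)}{\pi}\re\left[e^{-\ii\pi\alpha s/2}
\int_0^\infty\frac{v^{z-1}}{1+\omega v}\,dv\right],
\end{align*}
where the first limit is justified by monotone convergence, the second one by
dominated convergence, and $v=\lambda^\alpha$. The last integral is Euler's,
equal to $\pi\omega^{-z}/\sin(\pi z)$, and
$e^{-\ii\pi\alpha s/2}\omega^{-z}=-\ii e^{\ii\pi az}$. Therefore
$$M(s)=\frac{\Gamma(\alpha s)}{u(0)\Gamma(s)}\;\frac{\sin(\pi az)}{\sin(\pi z)}.$$
By the identity $\Gamma(1+z)\Gamma(1-z)=\pi z/\sin(\pi z)$, this is
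\eqref{mellin} with $C=\rho/u(0)$.

The right-hand side of \eqref{mellin} is holomorphic for $0<\re s<1+\beta$. The
Laplace transform of a positive measure, here the law of $\log\tau$, is singular
at each finite endpoint of its real interval of convergence (Theorem II.5b in
\cite{Wi}). Hence $M$ converges, and \eqref{mellin} holds, on the whole strip.
\qed

\subsection{A short proof of Yamazato's criterion}\label{yamazato}
We work on a lattice, where no question of regularity arises. The ideas here are
known. The plan is Yamazato's \cite{Ya}: the one-sided laws are log-concave up to
their mode, and this makes their differences unimodal. One-sided unimodality is
due to Wolfe \cite{Wo} and, on the integers, to Steutel and van Harn \cite{SH}.
The lattice form of Yamazato's property was studied by Watanabe \cite{Wa}.

Let $k_1\ge k_2\ge\dots\ge0$ be a summable sequence with $k_1>0$. Let
$N=\sum_{j\ge1}jN_j$, where the $N_j$ are independent Poisson variables with
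means $k_j/j$. For $n\in\ZZ$ put $p_n=\PP[N=n]$ and $q_n=p_n-p_{n-1}$. Then
$p_n>0$ for $n\ge0$, and
$$P(z)=\sum_{n\ge0}p_nz^n=p_0\exp\sum_{j\ge1}\frac{k_jz^j}{j}.$$

\begin{LEM}\label{one}
The sequence $r_n=\min(p_{n-1}/p_n,1)$, $n\ge0$, is non-decreasing.
\end{LEM}

\begin{proof}
Taking the logarithmic derivative of $(1-z)P(z)=\sum q_nz^n$ gives
$$nq_n=\sum_{i=0}^{n-1}(k_{n-i}-1)\,q_i.$$
Let $\ell\ge1$ be the first non-negative index with $q_\ell\le0$. We show by
induction that $q_n\le0$ for all $n\ge\ell$. Let $n>\ell$, assume
$q_\ell,\dots,q_{n-1}\le0$, and put $c=k_{n-\ell}$. Then $k_{n-i}\le c$ for
$i<\ell$ and $k_{n-i}\ge c$ for $\ell\le i<n$, so that $k_{n-i}q_i\le cq_i$ in
both cases. If $c\le1$, this gives $nq_n\le(c-1)p_{n-1}\le0$. If $c>1$, the terms
with $i\ge\ell$ are non-positive, and
$$nq_n\le\sum_{i=0}^{\ell-1}(k_{n-i}-1)\,q_i
\le\sum_{i=0}^{\ell-1}(k_{\ell-i}-1)\,q_i=\ell q_\ell\le0.$$
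Thus $p_{n-1}/p_n\ge1$ implies $p_n/p_{n+1}\ge1$. For $0<r\le1$, the law
$r^np_n/P(r)$ is of the same type, with $r^jk_j$ in place of $k_j$. Hence
$p_{n-1}/p_n\ge r$ implies $p_n/p_{n+1}\ge r$, and the lemma follows.
\end{proof}

Now let $\tilde N$ be an independent variable of the same type, built from a
sequence $\tilde k_j$. The quantities attached to it carry a tilde.

\begin{LEM}\label{two}
The sequence $w_n=\PP[N-\tilde N=n]$, $n\in\ZZ$, is first non-decreasing and then
non-increasing.
\end{LEM}

\begin{proof}
Put $d_n=w_n-w_{n-1}=\sum_jq_{n+j}\,\tilde p_j$. For any real $r$,
\begin{equation}\label{diff}
d_{n+1}-rd_n=\sum_{j\in\ZZ}q_{n+j}\,(\tilde p_{j-1}-r\tilde p_j).
\end{equation}
Let $m$ and $\tilde m$ be the last indices with $q_m>0$ and
$\tilde q_{\tilde m}>0$. Suppose that $n\ge m-\tilde m$, and choose
$r=\tilde r_{m-n}$ if $n\le m$ and $r=0$ otherwise. Then $0\le r<1$, because
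$m-n\le\tilde m$. By Lemma \ref{one}, we have $q_{n+j}\ge0$ and
$\tilde p_{j-1}\le r\tilde p_j$ for $j\le m-n$, and both inequalities are
reversed for $j>m-n$. Every term in \eqref{diff} is therefore non-positive, and
$$d_n\le0\ \Longrightarrow\ d_{n+1}\le0\qquad\text{for }n\ge m-\tilde m.$$
Exchanging $N$ and $\tilde N$ replaces $d_n$ by $-d_{1-n}$. It shows that
$d_{n+1}\ge0$ implies $d_n\ge0$ when $n\le m-\tilde m$, that is,
$$d_n<0\ \Longrightarrow\ d_{n+1}<0\qquad\text{for }n\le m-\tilde m.$$
Together, the two implications show that no positive term of $(d_n)$ comes after
a negative one.
\end{proof}

\begin{proof}[Proof of the criterion]
For $\eps>0$, take $k_j=k(j\eps)$ and $\tilde k_j=k(-j\eps)$, and add $1$ to
$k_1$ and $\tilde k_1$ to make them positive. With $U$ independent and uniform on
$(0,1)$, the variable
$$Y_\eps=\mu+\eps\big(N-\tilde N-\EE[N-\tilde N]+U\big)$$
has a step density, which is unimodal by Lemma \ref{two}. For fixed $\lambda$ and
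$\eps\to0$,
$$\EE[e^{\ii\lambda Y_\eps}]=\exp\Big[\ii\mu\lambda+\eps\sum_{j\ne0}G(j\eps)
+O(\eps)\Big],$$
where $G$ is the integrand in \eqref{LK}. This function is continuous away from
zero and $|G(y)|\le\lambda^2|y|k(y)/2$ is at most a constant times $e^{-c|y|}$,
so the Riemann sums converge to $\int_\RR G(y)\,dy$. Hence $Y_\eps\to Y$ in law.
Finally, a weak limit of unimodal laws is unimodal (Theorem 1.1 in \cite{DJ}):
one takes a subsequence along which the modes converge, and convexity and
concavity pass to the limit.
\end{proof}

\subsection{Final remarks}
(a) The refinements noted at the end of \cite{LS1}, analyticity and strict
unimodality, come with no further work. Since the characteristic function of $Y$
decays exponentially, $g$ is real-analytic and tends to zero at $\pm\infty$. In
particular it is constant on no interval. By \eqref{fg}, the density of $\tau$ is
real-analytic on $(0,\infty)$, tends to zero at the origin, and has exactly one
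mode, which is positive.

\medskip

(b) The proof also shows that $\tau^p$ is unimodal whenever $p>0$ and
$|p-1/\alpha|\le1/2$. Indeed, the density of $\tau^p$ at the point $e^{py}$ is
proportional to $e^{(1-p)y}f(e^y)$, hence to the density of $\log\tau$ under
$\tau^{-p}\,d\PP$. It remains to take $s=p-\ii\lambda$ in \eqref{second} and to
apply Lemma \ref{hyp}. The value $p=1$ lies in this range precisely because
$\alpha\le2$.

\medskip

(c) Fix $\alpha\in(1,2)$. If $\rho<1/\alpha$ is close enough to $1/\alpha$, then
$\tau$ is not self-decomposable. To see this, let $L(q)=\EE[e^{-q\tau}]$ and
suppose that $\tau$ is self-decomposable, with drift $\delta\ge0$ and L\'evy
density $\kappa(x)/x$, where $\kappa$ is non-increasing. Then
$$-\frac{qL'(q)}{L(q)}=\delta q+\int_0^\infty e^{-x}\kappa(x/q)\,dx$$
is non-decreasing in $q$. Since $a<1$, the function \eqref{mellin} has a pole at
$1+\beta$, so that $\int_0^\infty q^\beta L(q)\,dq=\infty$. The displayed
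quantity therefore never exceeds $1+\beta$, and $L(q)\ge L(1)q^{-1-\beta}$ for
all $q\ge1$. But as $\rho\uparrow1/\alpha$, formula \eqref{laplace} shows that
$L(q)$ tends to its value in the spectrally negative case, which is
$e^{-q^\beta}$. This limit violates the inequality for large $q$.

\end{document}
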